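\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{main-thm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\def\n{\nabla}
\def\p{\partial}
\def\la{\lambda}
\def\si{\sigma}
\def\ka{\kappa}
\def\lan{\langle}
\def\ran{\rangle}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\ii{\mathrm{i}}
\def\cN{\mathcal{N}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the Wu--Yang pinching theorem for minimal Legendrian submanifolds via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Wu and Yang that a compact minimal Legendrian submanifold of $S^{2n+1}$ with $|B|^2+\la_2\leq n+1$ is totally geodesic or a Calabi torus, where $\la_2$ is the second largest eigenvalue of the fundamental matrix. One application of the Cauchy--Schwarz inequality yields both the commutator estimate and its equality case, and the strong maximum principle then produces a parallel vector field. Moreover, we derive their rigidity theorem for $\la_3\equiv 0$ from a single elliptic equation.
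\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The study of gap phenomena for minimal submanifolds of spheres began with J. Simons \cite{S} in 1968. He showed that a compact minimal $M^n\subset S^{n+m}$, whose second fundamental form satisfies $|B|^2<n/(2-\frac1m)$, is totally geodesic. The borderline examples were determined by Chern--do Carmo--Kobayashi \cite{CDK} and Lawson \cite{La}, and for $m\geq2$ the constant was raised to $\frac{2n}{3}$ by Li--Li \cite{LL} and Chen--Xu \cite{CX}. Z. Q. Lu \cite{Lu} refined these results by means of the eigenvalues $\la_1\geq\la_2\geq\cdots$ of the \emph{fundamental matrix}, i.e. the Gram matrix of the shape operators:

\begin{thm}[Lu]
A compact minimal submanifold $M^n\subset S^{n+m}$ with $|B|^2+\la_2\leq n$ is totally geodesic, a Clifford torus or the Veronese surface.
\end{thm}

Among the minimal Legendrian submanifolds of $S^{2n+1}\subset\C^{n+1}$, the corresponding model is the \emph{Calabi torus} (see \cite{N,CLU}). Up to a unitary transformation, it is the image of
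\begin{equation}\label{torus}
(x,t)\in S^{n-1}\times\R\longmapsto\left(\sqrt{\tfrac{n}{n+1}}\,e^{\ii t/\sqrt n}\,x,\ \sqrt{\tfrac{1}{n+1}}\,e^{-\ii\sqrt n\,t}\right)\in\C^{n+1}.
\end{equation}
Luo--Sun--Yin \cite{LSY1} characterized it by a pinching condition involving $\max_{|v|=1}|B(v,v)|$, and Wu--Yang \cite{WY} then found the following analogue of Lu's theorem. All submanifolds below are immersed, connected, without boundary and of dimension $n\geq2$.

\begin{main-thm}[Wu--Yang]\label{m1}
Suppose that a compact minimal Legendrian submanifold $M^n\subset S^{2n+1}$ satisfies $|B|^2+\la_2\leq n+1$. Then either $M$ is totally geodesic, or $|B|^2+\la_2\equiv n+1$ and $M$ is a Calabi torus.
\end{main-thm}

The proof in \cite{WY} has three main ingredients. It quotes Lu's commutator inequality, with the equality cases as corrected in \cite{W}. It handles the nonsmooth function $\la_1$ by computing the Laplacian of $(\sum_i\la_i^m)^{1/m}$, integrating, and letting $m\to\infty$. Finally, it solves a system of quadratic equations for an orthogonal matrix which relates the tangent and normal frames.

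For $n\geq3$ there is now a second proof. Luo--Sun--Yin \cite{LSY2} recently reached the same conclusion under the condition $|B|^2\leq\frac{(n-1)(n+2)}{n}$. Their Lemma 2.1 gives $\la_1\leq\frac{n}{n+2}|B|^2$, hence $\la_2\geq\frac{2|B|^2}{(n-1)(n+2)}$, so their theorem contains Main Theorem \ref{m1}. It rests on an inequality of degree six whose proof occupies several sections, and we neither use nor reprove it.

The purpose of the present paper is to give a short direct proof of Main Theorem \ref{m1}. Like \cite{Lu,WY}, we apply Simons' identity in the direction of a top eigenvector of the fundamental matrix, but the three ingredients above are no longer needed:
\begin{itemize}
\item The commutator inequality is proved by one use of Cauchy--Schwarz. This is the argument behind the Anderson--Morley bound for graph Laplacians \cite{AM} (see \cite{DB} for weighted graphs).
\item Equality forces the relevant graph to be a star, and the normal form of $B$ is read off from it in a single frame.
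\item Parallel transport of the eigenvector gives a smooth lower barrier for $\la_1$, so no approximation or integration is required.
\end{itemize}
Maximum principles on the unit tangent bundle go back to Ros \cite{R}. For general minimal submanifolds, Liu--Yang \cite{LY} have shown, by way of Lu's approximation, that $\la_1$ is weakly subharmonic and hence constant under a related condition, and have exploited a parallel eigenvector. The last step of our proof, which integrates the structure equations using a parallel vector field, follows the same plan as \cite{WY,LSY2}.

The maximum principle also gives a short proof of the other main result of \cite{WY}. Here $\pi:S^{2n+1}\to\mathbb{CP}^n(4)$ is the Hopf fibration.

\begin{main-thm}[Wu--Yang]\label{m2}
Suppose that a compact minimal Legendrian submanifold $M^n\subset S^{2n+1}$, $n\geq3$, has $\la_3\equiv0$ and is not totally geodesic. Then $n=3$, and each of the conditions $|B|^2\leq\frac{16}{3}$ on $M$ and $|B|^2\geq\frac{16}{3}$ on $M$ implies $|B|^2\equiv\frac{16}{3}$. This happens exactly when $\pi(M)$ is congruent to the equivariant minimal Lagrangian $3$-sphere of \cite{CDVV,LT}.
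\end{main-thm}

The paper is arranged as follows. In Section \ref{pre}, we fix the notation and prove the Simons type identity and the commutator inequality. Main Theorem \ref{m1} is proved in Section \ref{pinch}. Section \ref{rank}, which is independent of Section \ref{pinch}, contains the proof of Main Theorem \ref{m2}.

\section{Preliminaries}\label{pre}

\subsection{Minimal Legendrian submanifolds and their cubic forms}

Let $F:M^n\to S^{2n+1}\subset\C^{n+1}$ be a minimal Legendrian immersion, and let $\p$ and $\n$ be the connections of $\C^{n+1}$ and $M$. We recall the standard structure equations (see e.g. \cite{CO,CLU}). If $\{E_1,\cdots,E_n\}$ is an orthonormal tangent frame, then $\{F,E_1,\cdots,E_n\}$ is a unitary basis of $\C^{n+1}$, and
\begin{equation}\label{str}
\p_XY=\n_XY+\ii\,\si_XY-\lan X,Y\ran F.
\end{equation}
Here $\si(X,Y,Z)=\lan\si_XY,Z\ran=\lan B(X,Y),\ii Z\ran$ is totally symmetric and trace-free. By the Codazzi equation, so is $\n\si$. Write $\si_l:=\si_{E_l}$ and give endomorphisms the Hilbert--Schmidt norm. The fundamental matrix is
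\[
S=\sum_l\si_l^2,\qquad \lan SX,Y\ran=\lan\si_X,\si_Y\ran.
\]
Its eigenvalues $\la_1\geq\cdots\geq\la_n\geq0$ have sum $|\si|^2=|B|^2$. With $R(X,Y)=[\n_X,\n_Y]-\n_{[X,Y]}$ and $(X\wedge Y)Z=\lan Y,Z\ran X-\lan X,Z\ran Y$, the Gauss equation and its trace are
\begin{equation}\label{gauss}
R(X,Y)=X\wedge Y+[\si_X,\si_Y],\qquad \Ric=(n-1)I-S.
\end{equation}

We record two elementary facts. Firstly, $\la_2>0$ wherever $\si\neq0$, since otherwise $\si$ would be the cube of a nonzero linear form, which is not trace-free. Secondly, a nonzero trace-free cubic form on a plane equals $\ka\re(x_1+\ii x_2)^3$, with $\ka>0$, in a suitable orthonormal basis.

\subsection{The Simons type identity in one direction}

The following is a form of the classical identity of \cite{S,CO}.

\begin{lem}\label{simons}
If $v$ is a unit vector with $Sv=\la v$, then
\[
\lan(\Delta\si)_v,\si_v\ran=\la(n+1-\la)-\sum_l\|[\si_v,\si_l]\|^2.
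\]
\end{lem}

\begin{proof}
Since $\n\si$ is symmetric and trace-free, the Ricci identity gives
\[
(\Delta\si)_v=\sum_l\big(\n^2_{E_l,v}\si-\n^2_{v,E_l}\si\big)_{E_l}=\sum_l[R(E_l,v),\si_l]+\si_{\Ric v}.
\]
Since $\si$ is symmetric and trace-free, $\sum_l[E_l\wedge v,\si_l]=2\si_v$. Hence (\ref{gauss}) yields $(\Delta\si)_v=(n+1-\la)\si_v+\sum_l[[\si_l,\si_v],\si_l]$. Now take the inner product with $\si_v$.
\end{proof}

\subsection{On the commutator inequality}

The inequality below is due to Lu \cite{Lu}, and its equality cases for general symmetric matrices are listed in \cite{W}. Our proof uses neither result.

\begin{lem}\label{alg}
Let $\si\neq0$ be a trace-free symmetric cubic form on $\R^n$, and $v$ be a unit vector with $Sv=\la_1v$. Then
\begin{equation}\label{lu}
\sum_l\|[\si_v,\si_l]\|^2\leq\la_1D,\qquad D:=|\si|^2-\la_1+\la_2.
\end{equation}
If equality holds, then in some orthonormal basis
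\begin{equation}\label{normal}
\si(x,x,x)=\ka\big(kx_1^3-3x_1(x_2^2+\cdots+x_{k+1}^2)\big),\qquad \ka>0,\quad 1\leq k\leq n-1.
\end{equation}
\end{lem}

\begin{proof}
Choose an orthonormal basis with $\si_ve_i=a_ie_i$ and put $b_{ij}:=\si_{e_i}e_j$. Then $\sum_ia_i^2=\la_1$ and $\lan b_{ij},v\ran=a_i\delta_{ij}$. Form a graph on $\{1,\cdots,n\}$ by joining $i\neq j$ whenever $r_{ij}:=2|b_{ij}|^2>0$, and let $d_i:=\sum_{j\neq i}r_{ij}$.

For an edge $ij$, the unit vector $w=b_{ij}/|b_{ij}|$ is orthogonal to $v$, so $r_{ij}=2\si(w,e_i,e_j)^2\leq\|\si_w\|^2\leq\la_2$. As $|b_{ll}|\geq|a_l|$, we get
\begin{equation}\label{deg}
d_i+d_j\leq\sum_{l<m}r_{lm}+r_{ij}=|\si|^2-\sum_l|b_{ll}|^2+r_{ij}\leq D.
\end{equation}
Summing over the edges and using Cauchy--Schwarz,
\[
\sum_l\|[\si_v,\si_l]\|^2=\sum_{ij}r_{ij}(a_i-a_j)^2
\leq\sum_{ij}r_{ij}(d_i+d_j)\Big(\frac{a_i^2}{d_i}+\frac{a_j^2}{d_j}\Big)
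\leq D\sum_{d_i>0}a_i^2\leq D\la_1.
\]

Suppose equality holds. Since $D\la_1>0$, the graph has an edge. The last display shows that $a_i=0$ at isolated vertices and that $a_i/d_i=-a_j/d_j$ along edges. An edge with $a_i=a_j=0$ could contribute nothing to it, so we first consider an edge with $a_i\neq0$, which exists because $\si_v\neq0$. For this edge (\ref{deg}) is an equality. Thus it meets every other edge, and $b_{ll}=a_lv$ for all $l$. It follows that $a_l\neq0$ at every non-isolated vertex, so (\ref{deg}) is an equality for all edges. Hence any two edges meet and all have weight $\la_2$. There is no triangle, because the $a_l$ change sign along each edge. So the edges form a star, say with centre $1$ and leaves $2,\cdots,k+1$, and for some $\ka\neq0$
\[
a_1=k\ka,\qquad a_2=\cdots=a_{k+1}=-\ka,\qquad \si_{e_m}=0\quad(m>k+1).
\]
In particular $v\in\operatorname{span}\{e_1,\cdots,e_{k+1}\}$.

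If $k=1$, then $\si$ is a trace-free cubic form on a plane, and (\ref{normal}) holds after a rotation. If $k\geq2$, then for any two distinct leaves $j,l$,
\[
-\ka\lan v,e_j\ran=\lan b_{ll},e_j\ran=\lan b_{lj},e_l\ran=0.
\]
So we may take $e_1=v$. The components of $\si$ with an index $1$ are then those of $\si_v$, and the others vanish because $b_{jl}\in\R v$ for $j,l\geq2$. This is (\ref{normal}), after reversing $e_1$ if $\ka<0$.
\end{proof}

For the form (\ref{normal}), $S$ is diagonal and $e_1$ is a top eigenvector. More precisely,
\begin{equation}\label{eig}
\la_1=k(k+1)\ka^2,\qquad \la_2=\cdots=\la_{k+1}=2\ka^2,\qquad |\si|^2+\la_2=(k+1)(k+2)\ka^2.
\end{equation}

\section{The pinching theorem on $|B|^2+\la_2$}\label{pinch}

In this section $M$ is compact and $|B|^2+\la_2\leq n+1$.

\subsection{A maximum principle for $\la_1$}

We use the Hopf--Calabi strong maximum principle \cite{C} in the following form. \emph{Let $f$ be a continuous function on a connected Riemannian manifold. Suppose that near each point $p$ there is a smooth function $u\leq f$ with $u(p)=f(p)$ and $\Delta u(p)\geq0$. If $f$ attains its maximum, then $f$ is constant.}

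Given $p\in M$ and a unit vector $v\in T_pM$ with $Sv=\la_1v$, extend $v$ to a local field $V$ by parallel transport along the geodesics issuing from $p$. The smooth function $u:=\|\si_V\|^2$ satisfies $u\leq\la_1$ and $u(p)=\la_1(p)$. Differentiating twice along these geodesics and applying Lemmas \ref{simons} and \ref{alg}, we obtain
\begin{equation}\label{barrier}
\begin{aligned}
\tfrac12\Delta u(p)&=\sum_l\|(\n_{E_l}\si)_v\|^2+\lan(\Delta\si)_v,\si_v\ran\\
&\geq\sum_l\|(\n_{E_l}\si)_v\|^2+\la_1(n+1-|B|^2-\la_2)\geq0.
\end{aligned}
\end{equation}
(This is trivial if $\si(p)=0$.) Therefore $\la_1$ is constant. If $\la_1\equiv0$, then $M$ is totally geodesic. Otherwise, $u$ has a local maximum at $p$, so both inequalities in (\ref{barrier}) are equalities. Since $p$ and $v$ were arbitrary, we have proved:

\begin{pro}\label{const}
If $M$ is not totally geodesic, then $\la_1$ is a positive constant and $|B|^2+\la_2\equiv n+1$. Moreover, at each point $\si$ has the form (\ref{normal}), and $(\n_X\si)_v=0$ for every $X$ and every top eigenvector $v$ of $S$.
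\end{pro}

\subsection{Recovering the Calabi torus}

Assume $M$ is not totally geodesic. By (\ref{eig}), $\la_1=(n+1)\frac{k}{k+2}$, so $k$ and $\ka$ are constant. Thus $\si$ takes values in a single $O(n)$-orbit, and locally there are smooth orthonormal frames $\{E=E_1,E_2,\cdots,E_n\}$ in which (\ref{normal}) holds. Differentiating $\si_EE=k\ka E$ and using $(\n_X\si)_E=0$ gives
\[
2\si_E\n_XE=k\ka\,\n_XE.
\]
But $\n_XE\perp E$ and $\si_E\leq0$ on $E^\perp$. Hence $E$ is parallel. In particular $\Ric(E,E)=0$, i.e. $\la_1=n-1$, which means
\[
k=n-1,\qquad \ka=1/\sqrt n.
\]

It remains to integrate (\ref{str}). At each point there is one choice of $E$ if $n\geq3$, and there are three if $n=2$. So on the universal cover $\widetilde M$ the field $E$ is globally defined, and $E=-\n t$ for some function $t$. For any $X$ and any $Y\perp E$, (\ref{normal}) says
\begin{equation}\label{shape}
\si_XE=\ka\big(n\lan X,E\ran E-X\big),\qquad \si_XY=-\ka\big(\lan X,E\ran Y+\lan X,Y\ran E\big).
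\end{equation}
Put $c:=\sqrt{n/(n+1)}$ and
\[
\phi:=c\,e^{-\ii\ka t}(F+\ii\ka E),\qquad q:=c\,e^{\ii t/\ka}(\ka F-\ii E),\qquad Y_j:=e^{-\ii\ka t}E_j\quad(j\geq2).
\]
These vectors form a unitary basis of $\C^{n+1}$. From (\ref{str}), (\ref{shape}) and $\n E=0$, we get
\[
\p_Xq=0,\qquad \p_X\phi=\frac1c\sum_{j\geq2}\lan X,E_j\ran Y_j,\qquad
\p_XY_j=\sum_{l\geq2}\lan\n_XE_j,E_l\ran Y_l-\frac1c\lan X,E_j\ran\phi.
\]
So $q$ and the real span of $\phi,Y_2,\cdots,Y_n$ are constant. After a unitary transformation, $q=(0,\cdots,0,1)$ and $\phi$ takes values in $S^{n-1}\subset\R^n\times\{0\}$. Then
\[
F=c\,e^{\ii\ka t}\phi+c\ka\,e^{-\ii t/\ka}q
\]
is the composition of $(\phi,t):\widetilde M\to S^{n-1}\times\R$ with the map (\ref{torus}). The formula for $\p_X\phi$ shows that $(\phi,t)$ is a local isometry for the metric $c^2g_{S^{n-1}}+dt^2$, and it is onto because $\widetilde M$ is complete. Hence $M$ is a Calabi torus. This completes the proof of Main Theorem \ref{m1}.\qed

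\medskip
Conversely, differentiating (\ref{torus}) shows that it is Legendrian and satisfies (\ref{shape}) with $E=-\p/\p t$. So it is minimal with $|B|^2+\la_2\equiv n+1$, and the constant is optimal for every $n$.

Let $R$ be the scalar curvature and $\mu_2$ the second smallest eigenvalue of $\Ric$. By (\ref{gauss}), $R+\mu_2=n^2-1-(|B|^2+\la_2)$, which gives the intrinsic version stated in \cite{WY}:

\begin{cor}
A compact minimal Legendrian submanifold of $S^{2n+1}$ with $n^2-n-2\leq R+\mu_2\leq n^2-1$ is either totally geodesic, with $R+\mu_2\equiv n^2-1$, or a Calabi torus, with $R+\mu_2\equiv n^2-n-2$.
\end{cor}

\section{The rigidity theorem for $\la_3\equiv0$}\label{rank}

Now let $M$ be as in Main Theorem \ref{m2}, and let $M^+:=\{B\neq0\}$. In \cite{WY}, the case $n\geq4$ is quoted from \cite{DKSV}, and the case $n=3$ is treated by complex analysis on the Gauss image. We work directly on $M^+$, using the standard Riccati equation of the relative nullity distribution (see e.g. \cite{DKSV}).

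\subsection{The nullity distribution}

On $M^+$, the bundle $\cN:=\ker S$ has rank $n-2$. Locally there is an orthonormal frame $\{E_1,E_2\}$ of $\cN^\perp$ such that
\[
\si=\rho\re\zeta^3,\qquad \zeta:=\lan\cdot,E_1\ran+\ii\lan\cdot,E_2\ran,\qquad \rho:=|B|/2.
\]
Put $h:=\log\rho$ and $\omega(X):=\lan\n_XE_1,E_2\ran$. Then
\begin{equation}\label{comp}
(\n_X\si)(E_1,E_1,E_1)=\rho\,Xh,\qquad(\n_X\si)(E_1,E_1,E_2)=3\rho\,\omega(X).
\end{equation}
For a section $T$ of $\cN$, the expression
\[
(\n_T\si)(X,Y,Z)=(\n_X\si)(T,Y,Z)=-\rho\re\big(\zeta(\n_XT)\zeta(Y)\zeta(Z)\big)
\]
is symmetric in $X$ and $Y$. Hence there is a complex-valued linear form $w=\alpha+\ii\beta$ on $\cN$ with
\begin{equation}\label{split}
\zeta(\n_XT)=-w(T)\zeta(X),\qquad \n_T\si=\rho\re\big(w(T)\zeta^3\big).
\end{equation}
In particular $\cN$ is totally geodesic, and (\ref{comp}) gives $\alpha(T)=Th$ and $\beta(T)=-3\omega(T)$.

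Let $|T|=1$. By (\ref{gauss}), $R(E_1,T)T=E_1$. Apply $\zeta$ to this identity, using (\ref{split}) and $\zeta(\n_TX)=T\zeta(X)+\ii\omega(T)\zeta(X)$. The terms containing $\omega(T)$ cancel, leaving $T(w(T))-w(\n_TT)=1+w(T)^2$. The real part reads
\begin{equation}\label{riccati}
\n^2h(T,T)=1+\alpha(T)^2-\beta(T)^2.
\end{equation}
If $n\geq4$, each fibre of $\cN$ contains a unit vector with $\beta(T)=0$. This contradicts (\ref{riccati}) at a maximum point of $|B|$. Therefore $n=3$.

\subsection{An elliptic equation in dimension $3$}

Let $T$ be a local unit section of $\cN$, and write $\alpha,\beta$ for $\alpha(T),\beta(T)$. By (\ref{split}), the components of $\n\si$ with two or more entries $T$ vanish, and those with exactly one contribute $16\rho^2(\alpha^2+\beta^2)$ to $|\n\si|^2$. The restriction of $\n\si$ to $\cN^\perp$ is thus a trace-free quartic form on a plane. By (\ref{comp}), its squared norm is $8\rho^2\big((E_1h)^2+(E_2h)^2\big)$. So
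\[
|\n\si|^2=\rho^2\big(8|\n h|^2+8\alpha^2+16\beta^2\big).
\]
Since $\la_1=\la_2=2\rho^2$ and $\|[\si_1,\si_2]\|^2=8\rho^4$, Lemma \ref{simons} gives $\frac12\Delta(4\rho^2)=|\n\si|^2+16\rho^2-24\rho^4$. That is,
\[
\Delta h=2\alpha^2+4\beta^2+4-\tfrac32|B|^2.
\]
Adding four times (\ref{riccati}) eliminates $\beta$:
\begin{equation}\label{pde}
\Delta h+4\n^2h(T,T)-6(Th)^2=8-\tfrac32|B|^2.
\end{equation}
The left side is $Lh$ for the linear elliptic operator $L=\Delta+4\n^2_{T,T}-6(Th)T$, which has no zeroth order term.

If $|B|^2\leq\frac{16}{3}$, then $Lh\geq0$ on $M^+$. By Hopf's strong maximum principle, the set where $|B|$ attains its maximum is open. It is also closed, so $|B|$ is constant. If $|B|^2\geq\frac{16}{3}$, the same argument applies to the minimum. In both cases (\ref{pde}) yields $|B|^2\equiv\frac{16}{3}$.

Finally, suppose $|B|^2\equiv\frac{16}{3}$. Then $\alpha=0$, and by (\ref{riccati}) we may choose the sign of $T$ so that $\beta=1$. The quartic form above vanishes, so $\omega(E_1)=\omega(E_2)=0$, while $\omega(T)=-\frac13$. Together with (\ref{split}), this shows that all coefficients of $\n$ and $\si$ in the frame $\{E_1,E_2,T\}$ are constants independent of $M$. There are finitely many such frames at each point, so one of them is globally defined on $\widetilde M$; let $\{\theta^a\}$ be its dual. By (\ref{str}), the map $U=(F,E_1,E_2,T):\widetilde M\to U(4)$ satisfies
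\[
U^{-1}dU=\sum_{a=1}^3\theta^aC_a
\]
with constant matrices $C_a$ independent of $M$. By the Maurer--Cartan equation, the $C_a$ span a Lie algebra. By completeness, $U(\widetilde M)$ is a full left coset of the corresponding connected subgroup. Hence $F(M)$ is unique up to a unitary transformation. The Legendrian lift of the equivariant minimal Lagrangian $3$-sphere is known to have $\la_3\equiv0$ and $|B|^2\equiv\frac{16}{3}$ \cite{CDVV,LT}, so it is this submanifold. This completes the proof of Main Theorem \ref{m2}.\qed

\end{document}
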